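\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{result}{Result}

\title{The Higgs boson and the global minimum in the minimal 3-3-1 model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{In this paper we write the full tree-level potential of the minimal 3-3-1 model with three scalar triplets in terms of the physical masses, for arbitrary mixing, and find necessary and sufficient conditions for the electroweak vacuum to be its global minimum. This happens exactly when the pseudoscalar mass does not exceed a critical value fixed by the rest of the spectrum. The underlying inequality holds for every renormalizable potential of three $SU(3)$ triplets. In the minimal model we reduce it to three closed-form conditions, which do not require locating any other stationary point. We also obtain the Higgs self-couplings for arbitrary mixing and the sharp range that stability allows for the trilinear one. Finally, we determine when the known solution with Standard Model Higgs couplings is the true vacuum, and show that it can fail to be so with perturbative couplings and a potential bounded from below.}

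\begin{document}
\maketitle

\section{Introduction}

The scalar found at the Large Hadron Collider in 2012 \cite{higgs} behaves so far like the Higgs boson of the Standard Model (SM), but its potential is still largely untested. In the SM, the Higgs mass and the vacuum expectation value (VEV) fix the self-couplings, and a positive squared mass guarantees that the vacuum is the lowest point of the tree-level potential. Neither property is automatic once more scalars are present. One may then ask: given the masses and mixings of all scalars, can we tell whether our vacuum is the true one?

We consider this question in the minimal 3-3-1 model (m331) \cite{m331}, in the version with three scalar triplets. De Conto, Machado and de Melo \cite{DMM} diagonalized its CP-even sector by requiring one eigenstate to have the SM Yukawa couplings, a situation we call alignment. They showed that this state then has the SM self-interactions. Their result concerns one line in field space and one choice of mixing. It leaves open what happens for other mixings, and whether the potential has deeper points elsewhere.

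For two Higgs doublets the answer is known. Differences in depth can be expressed through physical masses \cite{FSB}, and the use of field bilinears \cite{bilinears} leads to a discriminant whose sign tells whether a given minimum is global \cite{BFIS}. In 3-3-1 models the obstacle is the trilinear term, which is not a polynomial in the bilinears. The studies in \cite{Giraldo} treat two triplets, or three triplets without that term. Boundedness from below was analyzed in \cite{SGA,CGP}, the latter building on \cite{FI}, and Ref.~\cite{CGP} also expressed the couplings through masses and mixing angles. The most complete work is that of Kannike, Koivunen and Kubarski \cite{KKK}. They determined the orbit space and classified twenty possible extrema, whose depths are to be compared, and they found that the electroweak one is not always the deepest. Several of their solutions are too complicated to be displayed. To our knowledge, no counterpart of the two-doublet discriminant has been given.

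In this work we provide one. We first derive an exact identity for the potential, from which global stability is seen to be equivalent to a single inequality. This step uses no discrete symmetry and no CP invariance. For the m331 we then solve the inequality, showing that it is enough to test the quartic terms, the configurations with parallel triplets, and one explicit combination of the CP-even masses and mixings. The same identity gives the Higgs self-couplings away from alignment.

The paper is organized as follows. Sec.~\ref{sec:sm} recalls the SM potential and Sec.~\ref{sec:model} presents the model. In Sec.~\ref{sec:scalar} we rewrite the potential in terms of the masses, and in Sec.~\ref{sec:global} we derive the conditions for a global minimum. Sec.~\ref{sec:self} deals with the self-couplings and Sec.~\ref{sec:aligned} with the aligned solution, after which we conclude.

\section{The vacuum of the Standard Model}
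\label{sec:sm}

Measured from its value $V_0$ in the vacuum, the potential of the SM doublet $\phi$ is
\begin{equation}
8(V-V_0)=m_H^2v^2\left(\frac{2\phi^\dagger\phi}{v^2}-1\right)^2 .
\label{eq:sm}
\end{equation}
Writing the self-interactions as $\lambda_{HHH}H^3/3!+\lambda_{HHHH}H^4/4!$, we read off $\lambda_{HHH}=3m_H^2/v$ and $\lambda_{HHHH}=3m_H^2/v^2$. We also see that $V\geq V_0$ everywhere. Below we find the expression that replaces Eq.~(\ref{eq:sm}) in the m331.

\section{The minimal 3-3-1 model}
\label{sec:model}

The electroweak group is $SU(3)_L\otimes U(1)_X$, with electric charge $T_3-\sqrt3T_8+X$. The scalars are
\begin{equation}
\phi_1=\eta=\begin{pmatrix}\eta^0\\ \eta_1^-\\ \eta_2^+\end{pmatrix},\qquad
\phi_2=\rho=\begin{pmatrix}\rho^+\\ \rho^0\\ \rho^{++}\end{pmatrix},\qquad
\phi_3=\chi=\begin{pmatrix}\chi^-\\ \chi^{--}\\ \chi^0\end{pmatrix},
\end{equation}
with $X=0,1,-1$. We take them as the columns of a $3\times3$ matrix $\Phi$. The potential is
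\begin{align}
V&=\sum_i\mu_i^2\,\phi_i^\dagger\phi_i-(\alpha\det\Phi+{\rm h.c.})+V_4,\label{eq:V}\\
V_4&=\sum_i\lambda_i(\phi_i^\dagger\phi_i)^2+\sum_{i<j}\left[\lambda_{ij}(\phi_i^\dagger\phi_i)(\phi_j^\dagger\phi_j)+\lambda'_{ij}|\phi_i^\dagger\phi_j|^2\right].\nonumber
\end{align}
In the notation of \cite{DMM}, $(\lambda_1,\lambda_2,\lambda_3)=(a_2,a_3,a_1)$, $(\lambda_{12},\lambda_{13},\lambda_{23})=(a_6,a_4,a_5)$ and $(\lambda'_{12},\lambda'_{13},\lambda'_{23})=(a_9,a_7,a_8)$.

The electroweak vacuum is the stationary point $\Phi_0=\diag(v_1,v_2,v_3)/\sqrt2$, with $v_i>0$ and $v^2=v_1^2+v_2^2=(246~{\rm GeV})^2$. We write $V_0=V(\Phi_0)$ and call the vacuum \emph{global} if $V\geq V_0$ for all $\Phi$. Everything in this paper is at tree level.

\section{The scalar sector}
\label{sec:scalar}

\subsection{An exact form of the potential}
\label{sec:exact}

In this subsection we assume only that $V$ is a polynomial of degree two in the bilinears $\phi_i^\dagger\phi_j$ plus the determinant term, and that $\Phi_0$ is a stationary point with $\det\Phi_0\neq0$. The bilinears, the determinant and its conjugate generate all $SU(3)$ invariants, so this covers every renormalizable potential of three triplets.

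As in the two-doublet model \cite{bilinears}, it helps to make a non-unitary change of basis. We define
\begin{equation}
\Phi=\Psi\Phi_0,\qquad \Delta=\Psi^\dagger\Psi-\one,\qquad A=2\alpha\det\Phi_0,
\end{equation}
so that the vacuum is $\Psi=\one$. Then
\begin{equation}
V={\rm const}+\tr(L\Delta)+Q(\Delta)-\re(A\det\Psi),
\end{equation}
where $L$ is Hermitian and $Q$ is the real quadratic form such that $V_4=Q(\Psi^\dagger\Psi)$. For $\Psi=\one+Z$ the first variation is $\tr[L(Z+Z^\dagger)]-\re(A\tr Z)$, and it must vanish. Taking $Z=i\one$ shows that $A$ is real, and taking $Z$ Hermitian gives $L=A\one/2$. Hence
\begin{equation}
V-V_0=Q(\Delta)+\frac A2\left(\tr\Psi^\dagger\Psi-1-2\re\det\Psi\right).
\label{eq:shift}
\end{equation}

We now trade $\Delta$ for another Hermitian matrix,
\begin{equation}
W=2\Delta-(\tr\Delta)\one,\qquad \Delta=\tfrac12\left[W-(\tr W)\one\right],
\label{eq:W}
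\end{equation}
and define the quadratic form
\begin{equation}
\E(W)=8Q(\Delta)+A\left[2\tr\Delta^2-(\tr\Delta)^2\right].
\label{eq:E}
\end{equation}
Let $t_1,t_2,t_3\geq0$ be the singular values of $\Psi$. Here and below $(i,j,k)$ stands for a permutation of $(1,2,3)$. The eigenvalues of $\Delta$ are $t_i^2-1$, and those of $W$ are
\begin{equation}
\omega_i=1+t_i^2-t_j^2-t_k^2 .
\label{eq:omega}
\end{equation}
Expanding both sides, one checks that
\begin{align}
t_1^2+t_2^2+t_3^2-1-2t_1t_2t_3&=(t_i-t_jt_k)^2-(t_j^2-1)(t_k^2-1),\\
2\tr\Delta^2-(\tr\Delta)^2&=\omega_i^2-4(t_j^2-1)(t_k^2-1).
\end{align}
The first line is the classical identity for the determinant of a $3\times3$ correlation matrix. Inserting both in Eq.~(\ref{eq:shift}), with $|\det\Psi|=t_1t_2t_3$, we obtain
\begin{equation}
8(V-V_0)=\E(W)-A\,\omega_i^2+4A(t_i-t_jt_k)^2+8A\left(|\det\Psi|-\re\det\Psi\right).
\label{eq:master}
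\end{equation}
This holds for all field values and for each of the three choices of $i$. The two middle terms add up to $-AP$, where
\begin{equation}
P=(1+t_1+t_2+t_3)(1+t_1-t_2-t_3)(1-t_1+t_2-t_3)(1-t_1-t_2+t_3).
\label{eq:P}
\end{equation}

\subsection{The scalar masses}

For the m331 we have $A=\alpha v_1v_2v_3/\sqrt2$. With $u_i=\Delta_{ii}$, Eqs.~(\ref{eq:V}) and (\ref{eq:E}) give
\begin{equation}
\E(W)=u^T\M u+\sum_{i<j}b_{ij}|W_{ij}|^2,
\label{eq:Em331}
\end{equation}
where
\begin{equation}
\M_{ii}=2\lambda_iv_i^4+A,\qquad \M_{ij}=\lambda_{ij}v_i^2v_j^2-A,\qquad b_{ij}=\tfrac12\lambda'_{ij}v_i^2v_j^2+A .
\label{eq:couplings}
\end{equation}

Since $P$ is of third order in $t_i-1$, the masses come from the first and last terms of Eq.~(\ref{eq:master}). Write $\Phi_{jj}=(v_j+X_j+iI_j)/\sqrt2$. To first order, $u_j=2X_j/v_j$ and $\arg\det\Psi=\sum_jI_j/v_j$. Also $W_{ij}=2\sqrt2\,(\Phi_{ij}/v_j+\Phi_{ji}^*/v_i)$ for $i\neq j$. Therefore
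\begin{equation}
\M_{ij}=v_iv_j(M_h)_{ij},\qquad b_{ij}=\frac{v_i^2v_j^2}{v_i^2+v_j^2}\,m_{ij}^2,\qquad m_A^2=A\sum_i\frac1{v_i^2}.
\label{eq:masses}
\end{equation}
Here $M_h$ is the CP-even mass matrix of \cite{DMM}, $m_{12}$ and $m_{13}$ are the masses of the singly charged scalars, $m_{23}$ is that of the doubly charged one, and $m_A$ that of the pseudoscalar. At fixed VEVs these relations can be inverted, so the seven masses and three CP-even mixing angles are free parameters, as noted in \cite{CGP}. Stationarity fixes the rest:
\begin{equation}
\mu_i^2=\frac{1}{2v_i^2}\Big(A-\sum_j\M_{ij}\Big),\qquad V_0=\frac18\Big(A-\sum_{i,j}\M_{ij}\Big).
\label{eq:mu}
\end{equation}
In these parameters $\E$ does not depend on $m_A$.

The diagonal of $W$ is $w=Tu$, where $(Tu)_i=u_i-u_j-u_k$. Let the CP-even states be $n=H,h_1,h_2$, with $R^TM_hR=\diag(m_n^2)$. If no $m_n$ vanishes we can write
\begin{equation}
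u^T\M u=w^TG^{-1}w,\qquad G=T\M^{-1}T,
\end{equation}
or explicitly
\begin{equation}
G_{ij}=\sum_n\frac{\varepsilon^{(n)}_i\varepsilon^{(n)}_j}{m_n^2},\qquad
\varepsilon^{(n)}_i=\frac{R_{in}}{v_i}-\frac{R_{jn}}{v_j}-\frac{R_{kn}}{v_k},
\label{eq:G}
\end{equation}
where the first formula includes the diagonal entries.

\section{The global minimum in the m331}
\label{sec:global}

\subsection{The critical pseudoscalar mass}

We return to the general setting of Sec.~\ref{sec:exact}. For a Hermitian matrix $W$, let $\sigma(W)$ be the smallest modulus of its eigenvalues.

Suppose first that $A\geq0$. The last two terms of Eq.~(\ref{eq:master}) are then non-negative, and choosing the $i$ with the smallest $|\omega_i|$ gives
\begin{equation}
8(V-V_0)\geq\E(W)-A\,\sigma(W)^2 .
\label{eq:lower}
\end{equation}

We now show that nothing is lost in this bound. Take any Hermitian matrix $Y=U\diag(y_1,y_2,y_3)U^\dagger$, with $U$ unitary, $0<|y_3|\leq|y_1|,|y_2|$ and $y_1,y_2\neq-y_3$. Define
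\begin{equation}
t_1^2=\frac{y_1-y_3}{y_1+y_3},\qquad t_2^2=\frac{y_2-y_3}{y_2+y_3},\qquad t_3=t_1t_2,\qquad \Psi=U\diag(t_1,t_2,t_3)U^\dagger .
\label{eq:construct}
\end{equation}
Both ratios are non-negative because $|y_3|$ is the smallest modulus. By Eq.~(\ref{eq:omega}),
\begin{equation}
\omega_1=(1+t_1^2)(1-t_2^2),\qquad \omega_2=(1-t_1^2)(1+t_2^2),\qquad \omega_3=(1-t_1^2)(1-t_2^2).
\end{equation}
That is, $W=\kappa Y$ with $\kappa=4y_3/[(y_1+y_3)(y_2+y_3)]\neq0$. For $i=3$ the last two terms of Eq.~(\ref{eq:master}) vanish, so at this configuration
\begin{equation}
8(V-V_0)=\kappa^2\left[\E(Y)-A\,\sigma(Y)^2\right].
\label{eq:attained}
\end{equation}
If the vacuum is global, the bracket is non-negative for all such $Y$. These matrices are dense, so by continuity it is non-negative for every Hermitian $Y$. Finally, $\Psi=e^{i\theta/3}\one$ gives $V-V_0=A(1-\cos\theta)$, so $A\geq0$ is necessary too. We have proved the following.

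\begin{result}\label{res:one}
For any renormalizable potential of three $SU(3)$ triplets, a stationary point with $\det\Phi_0\neq0$ is a global minimum if and only if $A\geq0$ and
\begin{equation}
\E(W)\geq A\,\sigma(W)^2\qquad\text{for every Hermitian }3\times3\text{ matrix }W.
\label{eq:criterion}
\end{equation}
\end{result}

Boundedness from below was not assumed; it follows from these conditions. From now on we work in the m331 and take all seven squared masses positive, so that $\E$ is positive definite and $A>0$. Both sides of Eq.~(\ref{eq:criterion}) are homogeneous of degree two, so it becomes
\begin{equation}
m_A^2\leq m_*^2\equiv A_*\sum_i\frac1{v_i^2},\qquad A_*=\min_{\sigma(W)\geq1}\E(W).
\label{eq:critical}
\end{equation}
The critical mass $m_*$ is positive. It depends only on the VEVs, the mixing angles and the six other masses, and it cannot decrease when one of those masses grows. For $m_A<m_*$, Eq.~(\ref{eq:master}) shows that $V=V_0$ only for $\Psi\in SU(3)$, so the vacuum is then unique up to gauge transformations.

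\subsection{Reduction to explicit conditions}
\label{sec:reduction}

Three necessary conditions are easy to find. The first is $V_4\geq0$.

The second comes from parallel triplets, that is, $\Phi$ of rank at most one. With $r_i=\phi_i^\dagger\phi_i$ and $r=(1,r_1,r_2,r_3)$, such configurations have $2(V-V_0)=r^TCr$, where
\begin{equation}
C=\begin{pmatrix}
-2V_0&\mu_1^2&\mu_2^2&\mu_3^2\\
\mu_1^2&2\lambda_1&\lambda_{12}+\lambda'_{12}&\lambda_{13}+\lambda'_{13}\\
\mu_2^2&\lambda_{12}+\lambda'_{12}&2\lambda_2&\lambda_{23}+\lambda'_{23}\\
\mu_3^2&\lambda_{13}+\lambda'_{13}&\lambda_{23}+\lambda'_{23}&2\lambda_3
\end{pmatrix}.
\label{eq:C}
\end{equation}
None of them lies below $V_0$ exactly when $C$ is copositive, meaning that its quadratic form is non-negative on vectors with non-negative entries.

For the third, take $W=\diag(G_{i1},G_{i2},G_{i3})$, which has $\E(W)=G_{ii}$. Eq.~(\ref{eq:criterion}) then requires
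\begin{equation}
\min\left(|G_{ij}|,|G_{ik}|\right)\geq G_{ii}\quad\Longrightarrow\quad A\,G_{ii}\leq1 .
\label{eq:third}
\end{equation}
Since $G_{ij}^2<G_{ii}G_{jj}$, the premise can hold only if $G_{ii}$ is strictly the smallest diagonal entry of $G$.

We now show that these three conditions together imply $A\leq A_*$. Let $W$ attain the minimum in Eq.~(\ref{eq:critical}). It exists because $\E$ is positive definite and the constraint set is closed. By homogeneity $\sigma(W)=1$. Since $-W$ is also a minimizer, there are three cases.

\subsubsection{Two eigenvalues $+1$ and $-1$}

Changing the sign of $W$ if needed, the third eigenvalue is $\omega\leq-1$. The matrix $\Delta$ of Eq.~(\ref{eq:W}) then has eigenvalues $(1-\omega)/2$, $(-1-\omega)/2$ and $0$. It is positive semidefinite, so $Q(\Delta)$ is a value taken by $V_4$. Moreover $2\tr\Delta^2-(\tr\Delta)^2=1$, and Eq.~(\ref{eq:E}) gives $A_*-A=8Q(\Delta)\geq0$.

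\subsubsection{A repeated eigenvalue $+1$ and no eigenvalue $-1$}

We apply Eq.~(\ref{eq:construct}) to $Y=W$, with $y_1=y_3=1$. Then $t_1=t_3=0$, so the triplets are parallel. By Eq.~(\ref{eq:attained}) and the copositivity of $C$, we have $\kappa^2(A_*-A)\geq0$.

\subsubsection{A simple eigenvalue $+1$, the other two of modulus greater than one}

We shall prove that in this case $W$ is diagonal. Let $n$ be the unit eigenvector with eigenvalue $1$. A simple eigenvalue is a smooth function of the matrix, with differential $n^\dagger dW\,n$. Nearby matrices for which it stays equal to $1$ satisfy the constraint. There is thus a Lagrange multiplier $\gamma$ with $d\E=2\gamma\,n^\dagger dW\,n$, and taking $dW=W$ gives $\gamma=A_*>0$.

Conjugation by a diagonal unitary matrix preserves $\E$ and $\sigma$. We may therefore take $n_i=\sqrt{p_i}$, with $p_i\geq0$ and $\sum_ip_i=1$. Let $B_{ij}=2/b_{ij}$ for $i\neq j$ and $B_{ii}=0$. The Lagrange condition reads $W=\gamma\,\mathcal W(p)$, where
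\begin{equation}
\mathcal W(p)_{ii}=(Gp)_i,\qquad \mathcal W(p)_{ij}=B_{ij}\sqrt{p_ip_j}\quad(i\neq j).
\end{equation}
Put $F=G+B$. For any $p'$ with non-negative entries, and $n'_i=\sqrt{p'_i}$, direct substitution gives
\begin{equation}
\E(\mathcal W(p'))=n'^T\mathcal W(p')\,n'=p'^TFp' .
\label{eq:F}
\end{equation}
Let $I$ be the set of indices with $p_i>0$, and $d$ the number of its elements. The matrix $W$ is block diagonal, with a block $W_I$ on these indices. The equation $Wn=n$ says that
\begin{equation}
\gamma(Fp)_i=1\quad(i\in I),\qquad\text{and so}\qquad\gamma\,p^TFp=1 .
\label{eq:eigen}
\end{equation}

Suppose $d\geq2$. The block $W_I$ has positive off-diagonal entries and the positive eigenvector $n$. By the Perron--Frobenius theorem, applied after adding a multiple of the identity, $1$ is its largest eigenvalue. Its other $d-1$ eigenvalues have modulus greater than one, so they lie below $-1$. Hence
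\begin{equation}
\tr W_I<2-d .
\label{eq:trace}
\end{equation}

On the other hand, take distinct $i,j\in I$ and let $\hat e_i$ denote the standard basis vectors. For small real $s$ define
\begin{equation}
f=\hat e_i+\hat e_j-2p,\qquad p'=p+sf,\qquad W'=\frac{\mathcal W(p')}{p'^TFp'} .
\end{equation}
The entries of $p'$ add up to one and are positive exactly on $I$. By Eq.~(\ref{eq:F}), $n'^TW'n'=1$, so the largest eigenvalue of $W'_I$ is at least $1$. The other two eigenvalues of $W'$ keep a modulus greater than one by continuity. Thus $\sigma(W')\geq1$, and minimality requires $\E(W')=1/(p'^TFp')\geq\gamma$. Eq.~(\ref{eq:eigen}) gives $f^TFp=0$, so this means
\begin{equation}
0\geq f^TFf=(\hat e_i+\hat e_j)^TG(\hat e_i+\hat e_j)+2B_{ij}-\frac4\gamma .
\end{equation}
Since $G$ is positive definite, $\gamma B_{ij}<2$ for all distinct $i,j\in I$. Using Eq.~(\ref{eq:eigen}) once more,
\begin{equation}
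W_{ii}=1-\gamma\sum_{j\neq i}B_{ij}p_j>1-2(1-p_i)\qquad(i\in I).
\end{equation}
Summing over $I$ gives $\tr W_I>2-d$, which contradicts Eq.~(\ref{eq:trace}).

Therefore $p=\hat e_i$ for some $i$. This gives $A_*=1/G_{ii}$ and $W=\diag(G_{i1},G_{i2},G_{i3})/G_{ii}$. The constraint $\sigma(W)\geq1$ is now the premise of Eq.~(\ref{eq:third}), whose conclusion is $A\leq A_*$. This completes the three cases.

\subsection{The stability conditions}

We collect what has been proved.

\begin{result}\label{res:two}
Let all physical scalars of the m331 have positive squared masses. The electroweak vacuum is global if and only if
\begin{itemize}
\item[(I)] $V_4\geq0$;
\item[(II)] the matrix $C$ of Eq.~(\ref{eq:C}) is copositive;
\item[(III)] with $G_{ii}$ the smallest diagonal entry of the matrix in Eq.~(\ref{eq:G}), either $\min(|G_{ij}|,|G_{ik}|)<G_{ii}$ or
\begin{equation}
m_A^2\leq\frac1{G_{ii}}\left(\frac1{v_1^2}+\frac1{v_2^2}+\frac1{v_3^2}\right).
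\end{equation}
\end{itemize}
\end{result}

Condition (I) is also the copositivity of one explicit matrix, and copositivity is decided by the signs of finitely many minors (see Appendix~\ref{app:bfb}). Condition (III) guards against a second neutral vacuum with three non-zero VEVs. When it fails and $G_{ij},G_{ik}\neq-G_{ii}$, Eq.~(\ref{eq:construct}) exhibits a neutral point below ours. Its VEVs are $(t_1v_1,t_2v_2,t_3v_3)$, with
\begin{equation}
t_j^2=\frac{G_{ij}-G_{ii}}{G_{ij}+G_{ii}},\qquad t_k^2=\frac{G_{ik}-G_{ii}}{G_{ik}+G_{ii}},\qquad t_i=t_jt_k .
\end{equation}

The conditions simplify when all $\lambda'_{ij}\geq0$. By Hadamard's inequality, $|\det\Phi|\leq|\phi_1||\phi_2||\phi_3|$, so replacing $\Phi$ by $\diag(|\phi_1|,|\phi_2|,|\phi_3|)$ cannot raise $V$. It is then enough to minimize over diagonal $W$ in Eq.~(\ref{eq:critical}). Among diagonal matrices the first case of Sec.~\ref{sec:reduction} is unchanged. The second produces at most one non-zero triplet, and in the third the Lagrange condition gives $w=G\hat e_i/G_{ii}$ at once. Thus (II) can be replaced by the single-triplet tests
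\begin{equation}
V_0\leq0,\qquad \mu_i^2\geq-2\sqrt{\lambda_i|V_0|}\quad(i=1,2,3).
\label{eq:single}
\end{equation}
If, in addition, the premise of Eq.~(\ref{eq:third}) holds, then $AG_{ii}\leq1$ is by itself necessary and sufficient. Indeed, $w^TG^{-1}w\geq w_i^2/G_{ii}$ for every $w$, by the Cauchy--Schwarz inequality.

The potential of \cite{SGA,KKK} has the additional term $\frac12\lambda''(\chi^\dagger\eta)^2+{\rm h.c.}$ The rephasing $\eta\to e^{i\theta}\eta$, $\rho\to e^{-i\theta}\rho$ leaves all other terms unchanged and can bring this one to its least value, $-|\lambda''||\chi^\dagger\eta|^2$. Result~\ref{res:two} therefore applies to that model too, with $\lambda'_{13}$ replaced by $\lambda'_{13}-|\lambda''|$.

\section{The Higgs self-couplings for arbitrary mixing}
\label{sec:self}

Let $H$ be the observed scalar, and write $R_i=R_{iH}$, $z_i=R_i/v_i$ and $\varepsilon_i=\varepsilon^{(H)}_i$. Along this field $\Psi=\diag(1+z_iH)$, so $u_i=2z_iH+z_i^2H^2$. Eq.~(\ref{eq:P}) becomes
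\begin{equation}
P=\varepsilon_1\varepsilon_2\varepsilon_3\,H^3\left[4+(z_1+z_2+z_3)H\right].
\end{equation}
We insert these in $8(V-V_0)=u^T\M u-AP$ and use the eigenvalue equation $(\M z)_i=m_H^2v_iR_i$. This gives the exact couplings
\begin{align}
\lambda_{HHH}&=3m_H^2\sum_i\frac{R_i^3}{v_i}-3A\,\varepsilon_1\varepsilon_2\varepsilon_3,\label{eq:hhh}\\
\lambda_{HHHH}&=3\sum_{i,j}\M_{ij}z_i^2z_j^2-3A\,\varepsilon_1\varepsilon_2\varepsilon_3\sum_iz_i .
\end{align}
In alignment, $z=(1,1,0)/v$ and $\varepsilon=(0,0,-2/v)$, and we recover the SM values found in \cite{DMM}. For any other mixing, the only new mass that can enter $\lambda_{HHH}$ is $m_A$.

Stability bounds this mass. Let $\varepsilon_0=\min_i|\varepsilon_i|$, and suppose $\varepsilon_0>0$. The matrix $W_H=\diag(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ has $\E(W_H)=z^T\M z=m_H^2$, so Result~\ref{res:one} requires $A\leq m_H^2/\varepsilon_0^2$.

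To see that this is optimal, decompose any Hermitian matrix as $W=yW_H+W_\perp$, where $W_\perp$ lies in the span of the directions of the other CP-even and charged eigenstates. Then
\begin{equation}
\E(W)\geq m_H^2y^2+\Lambda\|W_\perp\|^2,
\end{equation}
where $\|\cdot\|$ is the operator norm and $\Lambda\to\infty$ as the masses of those states grow at fixed mixing. Applying $W$ to the basis vector on which $|\varepsilon_i|=\varepsilon_0$ shows that $\sigma(W)\leq|y|\varepsilon_0+\|W_\perp\|$. The Cauchy--Schwarz inequality now gives
\begin{equation}
\sigma(W)^2\leq\left(\frac{\varepsilon_0^2}{m_H^2}+\frac1\Lambda\right)\E(W).
\end{equation}
Hence every $0<A<m_H^2/\varepsilon_0^2$ gives a global vacuum once $\Lambda$ is large enough.

\begin{result}\label{res:three}
Fix the VEVs and the mass and composition of $H$, with $\varepsilon_0>0$. If the vacuum is global, then
\begin{equation}
m_A^2\leq\frac{m_H^2}{\varepsilon_0^2}\sum_i\frac1{v_i^2},\qquad
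\lambda_{HHH}=3m_H^2\left(\sum_i\frac{R_i^3}{v_i}-\xi\,\frac{\varepsilon_1\varepsilon_2\varepsilon_3}{\varepsilon_0^2}\right),
\end{equation}
where $\xi=A\varepsilon_0^2/m_H^2$ lies between $0$ and $1$. Every $0<\xi<1$ occurs for some potential whose vacuum is global.
\end{result}

If $\varepsilon_0=0$, the last term of Eq.~(\ref{eq:hhh}) vanishes. As an example with $\varepsilon_0>0$, let $R_3=0$ and let $H$ make a small angle $\vartheta$ with the aligned direction. Then $\varepsilon_0=v|\sin\vartheta|/(v_1v_2)$, and for $v_3\gg v$ the bound is $m_A\lesssim m_H/|\sin\vartheta|$. The ratio of $\lambda_{HHH}$ to its SM value is $1-2\xi+O(\vartheta)$.

That boundedness from below limits the heavy masses away from alignment was observed in \cite{Hung}. Result~\ref{res:three} is the best limit on $m_A$ that stability can give from the VEVs and the properties of $H$ alone. Approaching it may need large quartic couplings, so perturbativity can narrow the range further.

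\section{Stability of the aligned solution}
\label{sec:aligned}

\subsection{Conditions on the couplings}

We now apply Result~\ref{res:two} to the solution of \cite{DMM}. Alignment means that $(v_1,v_2,0)$ is an eigenvector of $M_h$, that is,
\begin{equation}
2\lambda_1v_1^2+\lambda_{12}v_2^2=2\lambda_2v_2^2+\lambda_{12}v_1^2=m_H^2,\qquad
(\lambda_{13}v_1^2+\lambda_{23}v_2^2)v_3^2=2A .
\label{eq:align}
\end{equation}
Let $x_i=v_i^2/v^2$ for $i=1,2$ and $\delta=u_1-u_2$, so that $w_1=\delta-u_3$ and $w_2=-\delta-u_3$. Separating $H$ from the other two eigenstates, we have
\begin{equation}
u^T\M u=\frac{m_H^2v^2}4\left(w_3+x_2w_1+x_1w_2\right)^2+S_{11}\delta^2+2S_{12}\,\delta\,u_3+S_{22}u_3^2 .
\label{eq:S}
\end{equation}
The matrix $S$ is positive definite, with $S_{12}=\lambda_{13}v_1^2v_3^2-A$ and $S_{22}=2\lambda_3v_3^4+A$. We assume
\begin{equation}
2|S_{12}|\leq\min(x_1,x_2)\,S_{22},\qquad
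m_{h_1}^2,\,m_{h_2}^2>\frac{m_H^2v^2}{16}\sum_i\frac1{v_i^2} .
\label{eq:mild}
\end{equation}
The first inequality holds for large $v_3$ at fixed quartic couplings with $\lambda_3>0$. For $v_1=240$~GeV and $v_2=54$~GeV, the values used in \cite{DMM}, and $v_3\geq1$~TeV, the second asks only for masses above about $146$~GeV. We claim that the premise of Eq.~(\ref{eq:third}) then fails for every $i$.

For $i=1$, the vector $w=G\hat e_1/G_{11}$ minimizes Eq.~(\ref{eq:S}) at fixed $w_1=1$. It is given by
\begin{equation}
w_2=2s-1,\qquad w_3=x_1-x_2-2x_1s,\qquad s=\frac{S_{11}+S_{12}}{S_{11}+2S_{12}+S_{22}} .
\end{equation}
To have $|w_2|,|w_3|\geq1$ we need either $s\geq1$ or $s\leq-x_2/x_1$. These alternatives read
\begin{equation}
S_{12}+S_{22}\leq0\qquad\text{or}\qquad S_{11}+(1+x_2)S_{12}+x_2S_{22}\leq0,
\end{equation}
and both contradict Eq.~(\ref{eq:mild}). The case $i=2$ follows by exchanging $\eta$ and $\rho$.

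For $i=3$, let $G'$ be the contribution of $h_1$ and $h_2$ to Eq.~(\ref{eq:G}). It is positive semidefinite, and $G_{13}=G'_{13}$, while $G_{33}=4/(m_H^2v^2)+G'_{33}$. Since $\sum_n(\varepsilon_1^{(n)})^2=\sum_iv_i^{-2}$, Eq.~(\ref{eq:mild}) gives $G'_{11}<16/(m_H^2v^2)$. The inequality of arithmetic and geometric means then yields
\begin{equation}
G_{13}^2\leq G'_{11}G'_{33}\leq G'_{11}\,\frac{m_H^2v^2}{16}\,G_{33}^2<G_{33}^2 .
\end{equation}
This proves the claim, so condition (III) is satisfied.

It remains to evaluate Eq.~(\ref{eq:single}). From Eqs.~(\ref{eq:mu}) and (\ref{eq:align}),
\begin{gather}
V_0=-\frac{m_H^2v^2+2\lambda_3v_3^4}8,\qquad \mu_3^2=-\lambda_3v_3^2,\nonumber\\
2\mu_1^2=\lambda_{23}\frac{v_2^2v_3^2}{v_1^2}-m_H^2,\qquad
2\mu_2^2=\lambda_{13}\frac{v_1^2v_3^2}{v_2^2}-m_H^2 .
\end{gather}
For $\lambda_3\geq0$ the tests on $V_0$ and $\mu_3^2$ hold automatically, and two are left.

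\begin{result}\label{res:four}
An aligned vacuum with positive squared masses that obeys Eq.~(\ref{eq:mild}) is global if and only if (I) and (II) hold. If all $\lambda'_{ij}\geq0$, it is global if and only if $V_4\geq0$ and
\begin{align}
\lambda_{23}\frac{v_2^2v_3^2}{v_1^2}&\geq m_H^2-\sqrt{2\lambda_1\left(m_H^2v^2+2\lambda_3v_3^4\right)},\\
\lambda_{13}\frac{v_1^2v_3^2}{v_2^2}&\geq m_H^2-\sqrt{2\lambda_2\left(m_H^2v^2+2\lambda_3v_3^4\right)}.\label{eq:rho}
\end{align}
\end{result}

\subsection{A false vacuum with Standard Model Higgs couplings}

For large $v_3$, Eq.~(\ref{eq:rho}) becomes $\lambda_{13}\geq-2(v_2/v_1)^2\sqrt{\lambda_2\lambda_3}$. With the VEVs above and $\lambda_1=\lambda_2$, this is about twenty times stronger than the limit $\lambda_{13}\geq-2\sqrt{\lambda_1\lambda_3}$ from boundedness.

To exhibit a point in between, take $(v_1,v_2,v_3)=(240,54,3000)$~GeV, $m_H=125$~GeV and
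\begin{gather}
\lambda_1=\lambda_2=\frac{\lambda_{12}}2=\frac{m_H^2}{2v^2}\simeq0.129,\qquad \lambda_3=\frac14,\qquad \lambda'_{ij}=\frac12,\nonumber\\
\lambda_{13}=-\frac{v_2^2}{2v_1^2}\simeq-0.025,\qquad \lambda_{23}=1,\qquad A=\frac{v_2^2v_3^2}4 .
\end{gather}
Eq.~(\ref{eq:align}) holds exactly, so $H$ has the SM Yukawa couplings and self-couplings. The quartic part is strictly positive away from the origin, because its only negative coupling obeys $\lambda_{13}^2<4\lambda_1\lambda_3$. From Eq.~(\ref{eq:masses}), $h_1$, the pseudoscalar and both singly charged scalars have masses of about $1.54$~TeV. The masses of $h_2$ and of the doubly charged scalar are about $2.12$~TeV.

Nevertheless $V_0\simeq-5.06$~TeV$^4$, whereas $\rho$ alone reaches $-\mu_2^4/(4\lambda_2)\simeq-9.87$~TeV$^4$. The vacuum is not global. If $\lambda_3$ is raised with the VEVs, $A$ and the other quartic couplings fixed, Eq.~(\ref{eq:mild}) stays valid, and Result~\ref{res:four} shows that the vacuum becomes global at $\lambda_3\simeq0.49$.

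\subsection{The two-doublet limit}

Condition (III) does matter when Eq.~(\ref{eq:mild}) is violated, and this provides an independent check. Take $S_{12}=0$ and $v_3\to\infty$ at fixed masses, with $h_2=X_3$, and let $c=x_1-x_2>0$. Then $\varepsilon^{(h_1)}=(1,-1,c)\,v/(v_1v_2)$ and $\varepsilon^{(h_2)}\to0$. The premise of Eq.~(\ref{eq:third}) holds for $i=3$ when $m_{h_1}^2<m_H^2\,c/(1+c)$, and the condition is
\begin{equation}
\frac1{m_A^2}\geq\frac{1-c^2}{m_H^2}+\frac{c^2}{m_{h_1}^2}.
\label{eq:2hdm}
\end{equation}
For $m_{h_1}=60$~GeV and the same $v_1$ and $v_2$, it gives $m_A\leq64.7$~GeV, while $\lambda_2\geq0$ allows $66.3$~GeV.

Freezing $\chi$ leaves a two-doublet model with mass terms $m_{11}^2=x_2m_A^2-m_H^2/2$ and $m_{22}^2=x_1m_A^2-m_H^2/2$. Its couplings obey $2\lambda_1v^2=m_H^2+(m_{h_1}^2-m_A^2)x_2/x_1$, and likewise for $\lambda_2$ with $x_1\leftrightarrow x_2$. Substitution shows that equality in Eq.~(\ref{eq:2hdm}) is equivalent to $\lambda_2m_{11}^4=\lambda_1m_{22}^4$. Both mass terms are negative there, so this is the zero of the factor $m_{11}^2-\sqrt{\lambda_1/\lambda_2}\,m_{22}^2$ in the discriminant of \cite{BFIS}.

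\section{Conclusions}

We have expressed the whole scalar potential of the m331 through the physical masses and found exactly when the electroweak vacuum is its global minimum. The answer is an upper limit on the pseudoscalar mass, equivalent to the three explicit conditions of Result~\ref{res:two}. We have also obtained the Higgs self-couplings for any mixing, with the sharp range of the trilinear one. The SM potential found in \cite{DMM} is the aligned case of these formulas, and Result~\ref{res:four} tells when that solution is the true vacuum.

Our conditions concern absolute stability at tree level, in models without a scalar sextet. A vacuum that violates them may still be long-lived \cite{KKK}, and loop corrections can destabilize one that satisfies them \cite{loops}. We have not studied these effects.

Previous works gave conditions for boundedness from below \cite{SGA,CGP} and a classification of the extrema to be compared with ours \cite{KKK}. The present criterion replaces that comparison with a test on the spectrum of our own vacuum. The extrema with three non-orthogonal, linearly independent triplets never have to be computed, and the other neutral solutions with three VEVs are all accounted for through condition (III). Moreover, Result~\ref{res:one} covers potentials with no $\mathbb Z_2$ symmetry and with CP violation, which lie outside that classification, although for them we have not reduced it to a finite list of inequalities.

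\appendix

\section{Positivity of the quartic terms}
\label{app:bfb}

Conditions for $V_4\geq0$ based on copositivity \cite{Kannike} were studied in \cite{SGA,CGP,FI,KKK}. For completeness we derive a form that needs only one matrix. Let $r_i=\phi_i^\dagger\phi_i$.

If at most one $\lambda'_{ij}$ is negative, then
\begin{equation}
V_4\geq\sum_i\lambda_ir_i^2+\sum_{i<j}\left[\lambda_{ij}+\min(\lambda'_{ij},0)\right]r_ir_j .
\end{equation}
Equality is reached by taking the pair with negative $\lambda'_{ij}$, if there is one, parallel and the other pairs orthogonal. Condition (I) is the copositivity of this form.

Otherwise, relabel the triplets so that $\lambda'_{13}=-g_1<0$ and $\lambda'_{23}=-g_2<0$. Consider the Gram matrix of $\sqrt{g_1}\phi_1$ and $\sqrt{g_2}\phi_2$. Call its smaller eigenvalue $q_0$, and its diagonal entries $q_0+q_1$ and $q_0+q_2$. Its off-diagonal entry then has squared modulus $q_1q_2$, and its larger eigenvalue is $q_0+q_1+q_2$. The values that occur are exactly $q_0,q_1,q_2\geq0$. The maximum of $g_1|\phi_1^\dagger\phi_3|^2+g_2|\phi_2^\dagger\phi_3|^2$ over the direction of $\phi_3$ is $r_3$ times the larger eigenvalue. Condition (I) is therefore the copositivity, in the variables $(q_0,q_1,q_2,r_3)$, of
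\begin{equation}
\sum_i\lambda_ir_i^2+\sum_{i<j}\lambda_{ij}r_ir_j+\frac{\lambda'_{12}}{g_1g_2}q_1q_2-r_3(q_0+q_1+q_2),\qquad r_{1,2}=\frac{q_0+q_{1,2}}{g_{1,2}} .
\end{equation}

Both (I) and (II) can be checked with the following theorem \cite{CHL}: a real symmetric matrix fails to be copositive if and only if it has an invertible principal submatrix whose inverse has no positive entry.

\end{document}
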